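# The complexity of mixing circular colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is $(p,q)$-mixing if any of its circular $(p,q)$-colourings can be turned into any other by recolouring one vertex at a time. We prove the trichotomy conjectured by Brewster and Moore: deciding this property is in P if $p/q=2$, coNP-complete if $2<p/q<4$, and PSPACE-complete if $p/q\ge4$. Hardness holds already for bipartite graphs. The case $q=1$ proves the conjecture of Cereceda, van den Heuvel and Johnson that $k$-Mixing is PSPACE-complete for all $k\ge4$, and Bousquet's conjecture that 4-To-3 is PSPACE-complete.

## 1. Introduction

Let $p\ge 2q$ be positive integers, not necessarily coprime. The circular clique $K_{p,q}^{\circ}$ has vertex set $\mathbb Z_p$, with $x\sim y$ when $y-x\in\{q,\dots,p-q\}$. A *$(p,q)$-colouring* of a graph $G$ is a homomorphism $G\to K_{p,q}^{\circ}$. Thus $(k,1)$-colourings are the ordinary proper $k$-colourings.

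Two colourings are *equivalent* if they are joined by a sequence of colourings in which consecutive terms differ at one vertex. The graph is *$(p,q)$-mixing* if any two of its $(p,q)$-colourings are equivalent, that is, if Glauber dynamics on its colourings is irreducible. The problem **$(p,q)$-Mixing** asks whether a given graph has this property. For $(p,q)=(k,1)$ it is called **$k$-Mixing**.

### Previous results

Deciding whether two *given* colourings are equivalent is in P for $p/q<4$ and PSPACE-complete for $p/q\ge4$ [BC, BMMN]. To my knowledge, the best results on mixing were the following.

- Cereceda, van den Heuvel and Johnson [CHJ] proved that 3-Mixing is coNP-complete. They conjectured that $k$-Mixing is PSPACE-complete for every $k\ge4$.
- Brewster and Moore [BM] proved that $(p,q)$-Mixing is in coNP for $2<p/q<4$, and is coNP-complete when $p=2q+1$. They conjectured the classification in Theorem 1.
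- Bousquet [Bo] proved that $k$-Mixing is coNP-hard for $k\ge4$. He conjectured PSPACE-completeness of **4-To-3**: can every 4-colouring of a given 3-colourable graph be transformed into a 3-colouring?

### New results

**Theorem 1.** *For fixed $p\ge2q$, the problem $(p,q)$-Mixing is*

1. *in P if $p/q=2$;*
2. *coNP-complete if $2<p/q<4$;*
3. *PSPACE-complete if $p/q\ge4$.*

*Both hardness statements hold for bipartite graphs.*

Part 1 is trivial, since for $p=2q$ a colourable graph is mixing exactly when it has no edges [BM]. Membership in coNP is from [BM], and membership in PSPACE follows from Savitch's theorem. The new content is the hardness in part 3, and in part 2 beyond odd cycles.

**Corollary 2.** *For every $k\ge4$, $k$-Mixing is PSPACE-complete, even on bipartite graphs. So is 4-To-3.*

*Proof.* The first statement is the case $q=1$. If a 4-colouring of a bipartite graph misses a colour, we can give that colour to one whole side and then make the other side monochromatic. All colourings that are constant on each side are equivalent (see Lemma 4(a)). So 4-To-3 and 4-Mixing coincide on bipartite graphs. ∎

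### Method

We start from the hardness scheme that Bousquet, Havet, Nisse, Picasarri-Arrieta and Reinald [BHNPR] used for digraph redicolouring. Each bit is encoded by two vertices that cannot both be "on", monotone constraints are imposed through list colouring, and the lists are enforced by frozen gadgets. They observe that this makes it PSPACE-hard to decide whether one specified vertex is frozen. Frozen list gadgets, and paths like the wires below, go back to [BC]; circular versions appear in [BMMN].

This scheme does not directly give hardness of mixing, because a graph with a permanently frozen gadget is never mixing. We therefore feed its output back into it: *the gadget enforcing the lists is held in place by the vertex whose frozenness is hard to decide.* If that vertex moves, the whole colouring collapses to a 2-colouring.

We must also handle colourings that ignore the intended lists. The feedback passes through a chain of tests, and every unintended colouring fails some test, which triggers the same collapse.

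Sections 2–5 prove part 3, and Section 6 proves part 2. We use three published results.

**Fact A** [GKMP]. The *solution graph* of a formula has its satisfying assignments as vertices, adjacent when they differ in one variable. Deciding whether any two solutions of a 3-CNF formula are connected in this graph is PSPACE-complete.

**Fact B** [BM]. Let $2<p/q<4$. A graph is $(p,q)$-mixing if and only if, for every $(p,q)$-colouring $c$ and every cycle $v_0v_1\dots v_\ell=v_0$,
$$\sum_{i=0}^{\ell-1}\big((c(v_{i+1})-c(v_i))\bmod p\big)=\ell p/2 .$$

**Fact C** [S]. Positive 1-in-3-SAT is NP-complete. This is the problem of deciding whether a system of equations $x_i+x_j+x_k=1$ has a $0/1$ solution.

## 2. The source problem

Let $\psi$ be a 3-CNF formula and $z$ one of its variables. Call $(\psi,z)$ *releasable* if every solution is connected to a solution with $z=0$.

**Lemma 3.** *Deciding releasability is PSPACE-hard.*

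*Proof.* Given a 3-CNF formula $\varphi$, put
$$\psi(x,x',z)=\varphi(x)\wedge\varphi(x')\wedge\bigwedge_i\big((z\vee x_i\vee\neg x_i')\wedge(z\vee\neg x_i\vee x_i')\big).$$
Its solutions are the triples $(\alpha,\beta,1)$ and $(\alpha,\alpha,0)$, where $\alpha$ and $\beta$ satisfy $\varphi$.

If all solutions of $\varphi$ are connected, we can move $\beta$ to $\alpha$ and then flip $z$. Conversely, a path from $(\alpha,\beta,1)$ to $(\gamma,\gamma,0)$ connects both $\alpha$ and $\beta$ to $\gamma$. Now apply Fact A. ∎

We may assume that every clause has exactly three literals, with repetitions allowed, and that no clause contains a variable together with its negation.

## 3. Framed graphs

Throughout Sections 3–5, fix $p\ge4q$. For integers $a\le b$, let $[a,b]$ be the set of residues of $a,\dots,b$ modulo $p$. Write
$$N(x)=[x+q,\,x+p-q],\qquad N(S)=\bigcap_{x\in S}N(x),$$
$$I=N(0)=[q,p-q],\qquad J=\mathbb Z_p\setminus I=[1-q,q-1].$$
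Every $N(x)$ meets $I$, because $|N(x)|>|J|$.

Call a set $S$ of colours *closed* if $N(N(S))=S$. For $0\le b-a\le p-2q$ we have $N([a,b])=[b+q,a+p-q]$. Applying this twice shows that such intervals are closed.

Put $\langle h,e\rangle=N(N(\{h,e\}))$. This set is closed, and $N(\langle h,e\rangle)=N(\{h,e\})$. Explicitly,
$$\langle h,h+d\rangle=\begin{cases}[h,h+d]&\text{if }1\le d\le 2q-1,\\ \{h,h+d\}&\text{if }2q\le d\le p-2q.\end{cases}\tag{1}$$
Indeed, $N(\{h,h+d\})$ equals $[h+d+q,h+p-q]$ in the first case. In the second it is the union of that interval with $[h+q,h+d-q]$.

A *framed graph* is a bipartite graph with sides $A,B$ in which each vertex $v$ has a closed *list* $L(v)$ and a *home colour* $h(v)\in L(v)$, subject to four conditions.

- **(F1)** There are vertices $a_s\in A$ for $s\in I$ and $b_j\in B$ for $j\in\mathbb Z_p$, with lists $\{s\}$ and $\{j\}$. They form the *frame*.
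- **(F2)** If $v\in A$, then $h(v)\in I$. If $v\in B$, then $N(L(v))$ meets $I$.
- **(F3)** Vertices $u,v$ on opposite sides are adjacent whenever $L(u)\subseteq N(L(v))$. These edges are *neutral*, and all others are *special*.
- **(F4)** A special edge $uv$ has no end in the frame and satisfies $h(u)\sim h(v)$.

The lists only serve to describe the graph: **a colouring need not respect them**. A map that does respect them is automatically proper on neutral edges.

Let $\hat v$ be the frame vertex on the side of $v$ with list $\{h(v)\}$. If $uv$ is an edge, then so is $\hat u\hat v$.

The *dependency digraph* $D$ is defined on the non-frame vertices. It has an arc $(u,v)$ when $uv$ is a special edge and $L(u)\not\subseteq N(h(v))$. By (F3), for each non-frame vertex $v$,
$$\text{every neighbour of $v$ that is not an in-neighbour in $D$ is adjacent to $\hat v$.}\tag{2}$$

A colouring is *flat* if it is constant on each side.

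**Lemma 4 (collapse).**

(a) *All flat colourings of a bipartite graph are equivalent.*

(b) *In a framed graph, let $y$ be a vertex of $D$ such that $D-y$ is acyclic. If a colouring $c$ satisfies $c(u)\sim c(\hat y)$ for every in-neighbour $u$ of $y$, then $c$ is equivalent to a flat colouring.*

*Proof.* (a) Write a flat colouring as its pair of colours. Recolouring one side at a time takes $(x,x')$ to $(x,x+q+1)$, and then to $(x+1,x+q+1)$. Repeating this, we reach $(0,q+1)$.

(b) Keep the frame fixed. Process $y$ first, and then $D-y$ in topological order, recolouring each vertex $v$ with $c(\hat v)$. By (2), only an in-neighbour $u$ of $v$ could prevent this. For $v=y$ the hypothesis rules that out. For $v\ne y$, the vertex $u$ already has colour $c(\hat u)$, which is adjacent to $c(\hat v)$.

Now every vertex of $A$ has the colour of some $a_s$, and all the $a_s$ are adjacent to $b_0$. So we can recolour all of $B$ with $c(b_0)$, and then make $A$ monochromatic. ∎

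## 4. A chain that enforces the lists

### Types and transitions

A *type* is a symbol $\mathsf A(h,e)$ with $h\in I$, or $\mathsf B(h,e)$ with $h\in\mathbb Z_p$, where $e\ne h$ is a colour. A vertex of this type lies on the indicated side and has list $\langle h,e\rangle$ and home colour $h$. It is *off* when coloured $h$ and *on* when coloured $e$. The type is *binary* if its list is $\{h,e\}$. Negating both colours gives the *mirror image* of a type.

For types on opposite sides, there is a *transition* $(h,e)\to(h',e')$ if
$$\langle h',e'\rangle\subseteq N(h)\qquad\text{and}\qquad\langle h',e'\rangle\cap N(e)=\{e'\}.$$
Mirror images of transitions are transitions. An edge $uv$ whose ends have these types, in this order, is special and has the following properties.

- It satisfies (F4), and gives the arc $(u,v)$ of $D$ but not the arc $(v,u)$.
- In a list-respecting colouring, if $u$ is on then $v$ is on.
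- If both types are binary, it forbids only the combination "$u$ on, $v$ off".

Also, a $\mathsf B$-type entered by a transition satisfies (F2), as witnessed by the home colour of its predecessor.

Formula (1) gives two families of transitions. They are valid for either assignment of sides, provided the $\mathsf A$-type has its home colour in $I$.

- **(T1)** $(x,x+1)\to(x+q,e)$ if $e=x+q+1$ or $e\in[x+3q,x+p-q]$.
- **(T2)** $(h,x)\to(h',x+q)$ if $h'\in[x-q+1,x+q-1]$ and $h$ is adjacent to both $h'$ and $x+q$. The adjacency condition is automatic when $h=x+2q$.

In particular, we have the following transitions between binary types:
$$(x,x+1)\to(x+q,x+q+1),\tag{3}$$
$$(x,x+1)\to(x+q,x-q)\to(x-1,x).\tag{4}$$

Define
$$P_j=\mathsf B(j,j+1)\quad(0\le j\le p-2q),\qquad U_s=\mathsf A(s,s+1)\quad(q\le s\le p-q).$$
For $0\le j<p-2q$ and $s\in I\cap N(\{j,j+1\})$, define $Q_{s,j}=\mathsf A(s,j-q+1)$. By (3) and (T2),
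$$P_j\to U_{j+q}\qquad\text{and}\qquad Q_{s,j}\to P_j$$
are transitions. These transitions and their mirror images are the *tests*.

**Lemma 5.**

(a) *The types $P_j$, $U_s$, their mirror images, and $\mathsf A(2q,0)$ can all be reached from one another through binary types.*

(b) *Some closed walk of transitions from $P_0$ to $P_0$ contains every test.*

*Proof.* (a) By (4), $P_j$ leads to $P_{j-1}$ for $j>0$, and $U_s$ leads to $U_{s-1}$ for $s>q$. By (3), $P_j\to U_{j+q}$, and $U_s\to P_{s+q}$ for $s\le p-3q$. Hence every $P_j$ and every $U_s$ leads to $P_0$.

For $j\le p-4q$, the type $P_j$ leads to $P_{j+2q}$, and hence to $P_{j+1}$. So $P_0$ leads to $P_{p-4q}$, then to $P_{p-2q}$, and then to every $P_j$ and $U_s$. The type $\mathsf A(2q,0)$ is the middle term of (4) between $P_q$ and $P_{q-1}$.

Now let $0\le j<p-2q$, put $e=j-q+1$, and let $s\in I\cap[e-2q+1,e-1]$. Then $e+2q\in I$. The mirror image of (T1), followed by (T2), gives
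$$\mathsf A(e+2q,e+2q-1)\to\mathsf B(e+q,e-q)\to\mathsf A(s,e).\tag{5}$$
The first type is the mirror image of a $U$-type. For $j=0$ and $s=-q$, all three types are binary and the last is $U_{p-q}$. So the mirrored family leads to the original family. By symmetry the converse also holds.

(b) By (a) and symmetry, it suffices to reach each $Q_{s,j}$ from $P_0$. With $e=j-q+1$, we have $s\in N(\{j,j+1\})=[e+2q,e+p-1]$. If $s\in[e+2q,e+p-2q]$, then (T1) gives $P_{s-q}\to Q_{s,j}$. Otherwise (5) applies. ∎

### The chain

Fix a walk as in Lemma 5(b). Its length $m$ depends only on $p$ and $q$. A *chain* is a path $y_0y_1\dots y_m$ of special edges whose vertex types follow this walk.

In a framed graph with a chain, call a colouring $c$

- *locked* if $c(y_{i-1})\not\sim c(\hat y_i)$ for all $1\le i\le m$;
- *active* if it respects all lists and all of $y_0,\dots,y_m$ are on.

**Lemma 6.** *In a framed graph with a chain:*

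(a) *a colouring that differs from an active colouring at one vertex respects all lists;*

(b) *if $c$ is locked, then $\pi\circ c$ is active for some automorphism $\pi$ of $K^{\circ}_{p,q}$.*

*Proof.* We first show that for each $s\in I$ and $e\in J$, the chain contains a vertex of type $\mathsf A(s,e)$ whose successor has a home colour $j$ satisfying
$$\langle s,e\rangle\setminus N(j)=\{e\}.\tag{6}$$
If $s\in[e+2q,e+p-1]$, use the test $Q_{s,j}\to P_j$ with $j=e+q-1\in[0,2q-2]$. Then (6) holds because $\langle s,e\rangle\subseteq N(j+1)$ and $N(j+1)\setminus N(j)=\{e\}$. Otherwise $s\in[e+1,e+2q-1]$, and the mirrored argument applies. Call this vertex the *$(s,e)$-pin*.

Condition (F3) gives two observations.

- **(O1)** Each $v\in A$ is adjacent to $b_j$ for every $j\in N(L(v))$.
- **(O2)** Let $v\in B$, and choose $s\in I\cap N(L(v))$ by (F2). Then $v$ is adjacent to $a_x$ for every $x\in I\cap N(L(v))$, and to the $(s,e)$-pin for every $e\in J\cap N(L(v))$.

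In an active colouring, every colour of $N(L(v))$ therefore appears on a neighbour of $v$. Any new colour of $v$ must lie in $N(N(L(v)))=L(v)$. This proves (a).

For (b), let $c$ be locked. Composing with an automorphism preserves this property.

*Step 1: distinct colours on the frame.* Since $c$ is locked, no neighbour of $y_{i-1}$ has colour $c(\hat y_i)$.

A vertex of type $P_j$ is adjacent to $a_s$ for $j+q<s\le p-q$. So the tests $P_j\to U_{j+q}$ show that the $a_s$ have distinct colours.

A vertex of type $Q_{-q,j}$ is adjacent to $b_t$ for $j<t\le p-2q$. So the tests $Q_{-q,j}\to P_j$ show that $b_0,b_1,\dots,b_{p-2q}$ have distinct colours. Their mirror images show the same for $b_0,b_{-1},\dots,b_{-(p-2q)}$. These two families together contain every $b_j$.

*Step 2: after an automorphism, $c(b_j)=j$ for all $j$.* Rotate the colours so that $c(b_0)=0$. Then $\sigma(s)=c(a_s)$ is a permutation of $I$.

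If $q=1$, every permutation of the colours is an automorphism, so we may assume that $\sigma$ is the identity. For $j\ne0$, the neighbours $a_s$ of $b_j$ force $c(b_j)\in\{0,j\}$, and Step 1 excludes $0$.

Suppose $q\ge2$, and represent colours by the integers $0,\dots,p-1$. Put
$$M_x=I\setminus N(x)=\{s: q\le s\le p-q,\ |s-x|<q\}.$$
Since $c$ is proper on the frame,
$$M_{c(b_j)}\subseteq\sigma(M_j).\tag{7}$$
We have $M_1=\{q\}$ and $M_{p-1}=\{p-q\}$, while $|M_x|\ge2$ for $2\le x\le p-2$. Thus $c(b_1)$ and $c(b_{-1})$ lie in $\{1,-1\}$. Negating the colours if necessary, assume $c(b_1)=1$. Then $\sigma(q)=q$ by (7). Since $b_{-1}$ is adjacent to $a_q$ and $q\not\sim1$, we get $c(b_{-1})=-1$, and hence $\sigma(p-q)=p-q$.

We show by induction that
$$c(b_j)=j\quad\text{and}\quad\sigma(j+q-1)=j+q-1\qquad(1\le j\le p-2q).$$
The case $j=1$ is done. Let $j\ge2$ and $x=c(b_j)$. The edge $b_ja_{p-q}$ gives $0\le x\le p-2q$, and Step 1 gives $x\ge j$.

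The largest element of $M_j$ is $j+q-1$, and $\sigma$ fixes all smaller elements of $I$. So $\sigma(M_j)$ has at most one element that is at least $j+q-1$. If $x>j$, then $M_x$ has two such elements, namely $x+q-2$ and $x+q-1$, contrary to (7). Hence $x=j$, and (7) forces $\sigma(j+q-1)=j+q-1$. This completes the induction.

The mirrored induction gives $c(b_{-j})=-j$ for $1\le j\le p-2q$, which finishes Step 2.

*Step 3: the colouring is active.* By Step 2 and (O1), every vertex of $A$ respects its list. In particular $c(a_s)=s$. Since $c$ is locked, (6) shows that every pin is on. By (O2), every vertex of $B$ respects its list.

Finally, $y_0$ is binary and its home colour is adjacent to $h(y_1)=c(\hat y_1)$. Since $c$ is locked, $y_0$ is on. The transitions then force $y_1,\dots,y_m$ to be on. ∎

## 5. PSPACE-hardness for $p/q\ge4$

Given $(\psi,z)$, we build a framed graph $G$ that is mixing if and only if $(\psi,z)$ is releasable.

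### Construction

**Variables.** For each variable $x$, take a vertex $v_x$ of type $P_0=\mathsf B(0,1)$ and a vertex $v_{\neg x}$ of type $\mathsf A(q+1,q)$, the mirror image of $U_{p-q-1}$. Join them by a special edge. Within the lists, this edge forbids exactly that both are on. It gives no arc of $D$.

**The chain.** Add a chain with $y_0=v_z$ and new vertices $y_1,\dots,y_m$.

**Wires.** A *wire* from $u$ to $v$ is a path of special edges, with new internal vertices, that follows a walk of positive length through binary types. By Lemma 5(a), wires of bounded length exist between all the types named there.

**Forks.** A *fork* has a *centre* in $B$ with list $[-q,q]$ and home colour $0$. The centre is joined by special edges to three new vertices:

- an *input* of type $\mathsf A(2q,0)$;
- a *positive output* of type $U_{2q-1}=\mathsf A(2q-1,2q)$;
- a *negative output* of the mirrored type $\mathsf A(1-2q,-2q)$.

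Among the colours in $[-q,q]$, the colours $\pm2q$ are adjacent to all, $0$ only to $\pm q$, $2q-1$ to all but $q$, and $1-2q$ to all but $-q$. So within the lists, a fork imposes exactly these conditions:

- if the input is on, the centre has colour $q$ or $-q$;
- if the centre has colour $q$, the positive output is on;
- if the centre has colour $-q$, the negative output is on.

Its arcs in $D$ go from the input to the centre and from the centre to the outputs.

**Clauses.** For each clause $\ell_1\vee\ell_2\vee\ell_3$, take two new forks. Add a wire from $y_m$ to the input of the first fork. Wire the two outputs of the first fork to $v_{\ell_1}$ and to the input of the second fork, respectively. Wire the two outputs of the second fork to $v_{\ell_2}$ and $v_{\ell_3}$, respectively.

Finally, add the frame and all neutral edges. Conditions (F1)–(F4) hold; for a centre, (F2) is witnessed by $2q$. The graph $G$ is bipartite, has $O(|\psi|)$ vertices, and is computable in polynomial time.

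The arcs of $D$ run along the chain, and from $y_m$ through the clause gadgets to the literal vertices. So every directed cycle contains the whole chain. For $1\le i\le m$, the digraph $D-y_i$ is therefore acyclic, and $y_{i-1}$ is the only in-neighbour of $y_i$. Lemma 4(b) gives:
$$\text{every colouring of $G$ that is not locked is equivalent to a flat colouring.}\tag{8}$$

### The clause gadgets

The *interior* of a clause gadget consists of its two forks and the internal vertices of its wires. Each of the three literal occurrences determines a *route*: the directed path through the gadget from $y_m$ to the literal vertex.

The *setting* of a route $R$ colours the interior as follows. Binary vertices on $R$ are on. A centre on $R$ has colour $q$ or $-q$ according to whether $R$ uses its positive or negative output. All other interior vertices have their home colours. If the last vertex of $R$ is on and the lists are respected, this violates no edge of the gadget.

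**Lemma 7.** *Let $c$ be a list-respecting colouring of $G$.*

(a) *If $y_m$ is on, every clause has a literal whose vertex is on.*

(b) *If the last vertex of a route $R$ is on, the interior of its gadget can be recoloured, one vertex at a time, to the setting of $R$.*

*Proof.* Part (a) follows from the implications along wires and forks.

For (b), we stay within the lists, so only special edges matter. First go backwards along $R$, giving each interior vertex its colour in the setting. That colour is compatible with the whole list of the predecessor and with the current colour of the successor on $R$. For a centre, it is also compatible with both colours of the other output.

Then go forwards through the remaining interior vertices, giving each its home colour. A home colour is compatible with the whole list of every successor. The predecessor by then either has its home colour or is a centre selecting its other output. So every step is legal. ∎

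### If $(\psi,z)$ is releasable, then $G$ is mixing

By Lemma 4(a), it suffices to connect an arbitrary colouring $c$ to a flat one. By (8), we may assume that $c$ is locked. Automorphisms preserve equivalence and flatness, so by Lemma 6(b) we may assume that $c$ is active.

For each variable whose two literal vertices are both off, switch one of them on. This is legal: that vertex is not $v_z$, so its only special edges are its variable edge and the last edges of wires. The literals that are on now form a truth assignment with $z=1$. It satisfies $\psi$ by Lemma 7(a).

Follow a shortest path of solutions to one with $z=0$. Consider a step that makes a literal $\ell$ false. Every clause contains a currently true literal other than $\ell$, since it is satisfied before and after the step and does not contain both $\ell$ and $\neg\ell$. By Lemma 7(b), put each gadget in the setting of a route to such a literal.

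Every wire ending at $v_\ell$ now has its penultimate vertex off, so we can switch $v_\ell$ off. If $\ell\ne z$, switch $v_{\neg\ell}$ on and continue.

In the last step $\ell=z$. The edge $y_0y_1$ does not prevent switching $y_0=v_z$ off. Afterwards the colour of $y_0$ is adjacent to the colour of $\hat y_1$. The colouring is no longer locked, and (8) finishes the argument.

### If $(\psi,z)$ is not releasable, then $G$ is not mixing

Some component $K$ of the solution graph has $z=1$ throughout. For a list-respecting colouring $c$, let $S(c)$ be the set of truth assignments that make true every literal whose vertex is on. By the variable edges, $S(c)$ is a nonempty subcube. Call $c$ *trapped* if it is active and $S(c)\subseteq K$.

A trapped colouring exists. Choose $\alpha\in K$, give the frame its home colours, and switch on the chain and exactly those literal vertices that are true under $\alpha$. Put each clause gadget in the setting of a route to a true literal.

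Let $c$ be trapped, and let $c'$ be a colouring that differs from it at one vertex. By Lemma 6(a), $c'$ respects all lists. The changed vertex is not $y_i$ for any $i\ge1$, since $y_{i-1}$ would force it to stay on. Hence $y_m$ is on in $c'$, and by Lemma 7(a) every member of $S(c')$ is a solution.

One of $S(c)$ and $S(c')$ contains the other, and subcubes are connected. Therefore $S(c')\subseteq K$. All members of $S(c')$ have $z=1$, so $v_z$ is on in $c'$. Thus $c'$ is trapped.

Every colouring equivalent to a trapped colouring is therefore trapped. Flat colourings are not trapped, so $G$ is not mixing.

Together with Lemma 3, this proves part 3 of Theorem 1. ∎

## 6. coNP-hardness for $2<p/q<4$

Here we encode linear equations in winding numbers. Kim, Lee and Siggers [KLS] used cylinders to add winding numbers for reflexive targets. The use of homogeneous equations over $\{-1,0,1\}$ is in the spirit of van Emde Boas [vEB].

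Put $r=p-2q$, so that $r\ge1$ and $2r<p$. On a bipartite graph with sides $A,B$, subtract $q$ from all colours on $B$. Colourings then become maps $f$ to $\mathbb Z_p$ such that, on every edge $ab$ with $a\in A$, the difference $f(b)-f(a)$ is represented by an integer $\delta(ab)\in\{0,\dots,r\}$.

Put $\delta(ba)=-\delta(ab)$. The *wind* of a closed walk $W$ is the integer
$$w(W)=\frac1p\sum_{uv\in W}\delta(uv).$$
By Fact B, the graph is mixing if and only if every closed walk has wind zero in every colouring. A colouring $f$ has all winds zero exactly when it has a *lift*: an integer function $g\equiv f\pmod p$ with $g(b)-g(a)=\delta(ab)$ on every edge.

A closed walk of length $2t$ has $|w|\le tr/p$. In particular, closed walks of length four have wind zero.

Fix $t=\lceil p/r\rceil$. Since $p\le tr<2p$, the possible winds of a $2t$-cycle are exactly $-1,0,1$. To get wind $1$, choose the increments from $A$ to $B$ to sum to $p$ and the others to be zero.

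To *fill* a closed walk $W=v_0v_1\dots v_\ell$ with $v_0=v_\ell\in A$, put $M=\ell r$ and proceed as follows.

- Write $(i,0)=v_i$, and add new vertices $(i,k)$ for $i\in\mathbb Z_\ell$ and $1\le k\le4M$. Put $(i,k)$ in $A$ if $i$ is even, and in $B$ otherwise.
- Join $(i,k)$ to $(i+1,k')$ whenever $|k-k'|\le1$.
- Add an *apex* in $A$, adjacent to every $(i,4M)$ with $i$ odd.

**Lemma 8.** *Let $G'$ be obtained from a bipartite graph $G$ by filling $W$.*

(a) *A colouring of $G$ extends to $G'$ if and only if $w(W)=0$.*

(b) *If a colouring of $G'$ has a lift on $G$, then it has a lift on $G'$.*

*Proof.* (a) The closed walk around layer $k$ can be turned into the one around layer $k+1$ by replacing one vertex at a time. Each replacement changes the wind by that of a closed walk of length four, which is zero. The last layer is a sum of 4-cycles through the apex. So $w(W)=0$ in every colouring of $G'$.

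Conversely, suppose $w(W)=0$ under $f$, and rotate the colours so that $f(v_0)=0$. Summing $\delta$ along $W$ gives integers $g_i\equiv f(v_i)$, for $i\in\mathbb Z_\ell$, with $|g_i|\le M$. Define
$$\kappa(i,k)=\begin{cases}M-\lceil k/2\rceil&i\text{ even},\\ M-\lfloor k/2\rfloor&i\text{ odd},\end{cases}\qquad g(i,k)=\min\{g_i,\kappa(i,k)\}.$$
Along an edge from $A$ to $B$, the function $\kappa$ increases by $0$ or $1$, and $g_i$ increases by between $0$ and $r$. So their minimum also increases by between $0$ and $r$. Moreover $g(i,0)=g_i$ and $g(i,4M)=-M$. Give the apex the value $-M$ and reduce modulo $p$.

(b) Extend the lift one vertex at a time, layer by layer. Each earlier neighbour of the new vertex prescribes a value for it. Two such neighbours prescribe the same value if they have another common neighbour already treated, because closed walks of length four have wind zero.

All earlier neighbours of $(i,k)$ are adjacent to $(i,k-1)$. Consecutive neighbours of the apex have a common neighbour in the last layer. So the prescribed values always agree. ∎

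Take an instance of Positive 1-in-3-SAT with variables $x_i$. Introduce further unknowns $\tau$ and $u_i$, and form the system
$$x_i+x_j+x_k-\tau=0\ \text{ for each clause},\qquad 2x_i-u_i-\tau=0\ \text{ for each variable}.\tag{9}$$
This system has a nonzero solution over $\{-1,0,1\}$ exactly when the instance is satisfiable. Indeed, $\tau=0$ gives $u_i=2x_i$, which forces all unknowns to vanish. Otherwise we may negate the solution to get $\tau=1$, and then $u_i=2x_i-1$ is possible exactly when $x_i\in\{0,1\}$.

Let $G_0$ consist of one oriented $2t$-cycle for each unknown, all sharing a single vertex in $A$. The winds of these cycles can be chosen independently in $\{-1,0,1\}$. The left side of each equation in (9) is the wind of a closed walk of length $8t$ in $G_0$. Fill all these walks to obtain a bipartite graph $G$ of linear size.

By Lemma 8(a), the wind vectors of colourings of $G$ on these cycles are exactly the solutions of (9) over $\{-1,0,1\}$. By Lemma 8(b), a colouring whose wind vector is zero has a lift on all of $G$. Hence $G$ fails to be mixing exactly when the instance is satisfiable. By Fact C, this proves part 2 and completes the proof of Theorem 1. ∎
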